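\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Chern currents without resolution of singularities]
{Chern currents of singular hermitian metrics without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32L05, 32U40, 32W20}

\begin{document}

\begin{abstract}
L\"ark\"ang, Raufi, Sera, and Wulcan attached Chern and Segre currents to
every Griffiths positive metric with analytic singularities on a holomorphic
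vector bundle. We give a short proof of their theorem on the existence, the
cohomology classes, and the Lelong numbers of these currents. The central
point is a finiteness property of generalized mixed Monge-Amp\`ere products,
previously obtained by blowing up the singularities. We derive it from the
Poincar\'e-Lelong formula and one integration by parts. We also recover the
comparison with the currents of L\"ark\"ang, Raufi, Ruppenthal, and Sera.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The curvature of a positive singular metric on a line bundle, in the sense of
Demailly \cite{Dem2}, is a closed positive current. For the singular metrics
of higher rank considered by Berndtsson and P\u aun \cite{BP}, Chern forms are
harder to define, since they are nonlinear in the curvature. L\"ark\"ang,
Raufi, Ruppenthal, and Sera \cite{LRRS} defined them in degrees up to the
codimension of the degeneracy locus. L\"ark\"ang, Raufi, Sera, and Wulcan
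\cite{LRSW} then defined them in all degrees for metrics with analytic
singularities. In this note we give a short and elementary proof of the two
theorems of \cite{LRSW}, for the same currents and under the same hypotheses.

Let $X$ be a complex manifold of dimension $n$, let $E\to X$ be a holomorphic
vector bundle of rank $r$, and let $\pi\colon\PP(E)\to X$ be the bundle of
lines in $E^*$. A metric $h$ on $E$ induces a metric $e^{-\varphi}$ on
$\OO_{\PP(E)}(1)$. In a local frame, its weight on $\{\xi_i\neq0\}$ is
$\varphi(x,[\xi])=\log\|\xi/\xi_i\|^2_{h^*(x)}$. We normalize $d^c$ so that
$dd^c\log|z|^2$ is the Dirac mass on $\CC$. For smooth $h$, the Segre forms
\begin{equation}\label{smooth}
s_k(E,h)=(-1)^k\pi_*(dd^c\varphi)^{k+r-1}
\end{equation}
are the components of the inverse of the total Chern form, by
\cite[Proposition~6]{M}. Equivalently,
\begin{equation}\label{chern}
c_k=\sum_{t\geq1}\ \sum_{\substack{k_1+\cdots+k_t=k\\ k_j\geq1}}
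(-1)^t\,s_{k_t}\wedge\cdots\wedge s_{k_1}.
\end{equation}

A plurisubharmonic (psh) function $u$ has \emph{analytic singularities} if
each point has a neighborhood where $u=c\log|F|^2+v$, with a constant $c>0$, a
holomorphic tuple $F$, and a bounded function $v$. Its polar set
$Z=\{u=-\infty\}$ is then analytic. A singular metric $h$ is \emph{Griffiths
positive} if $\log\|\xi\|^2_{h^*}$ is psh on $E^*$. The weights $\varphi$ are
then psh, and $h$ is said to have \emph{analytic singularities} if they do.

For such a function $u$, a current $T$ of order zero, and a smooth closed
$(1,1)$-form $\alpha$, put
\begin{equation}\label{operators}
D_uT=dd^c(u\one_{Z^c}T),\qquad
[dd^cu]_\alpha\wedge T=D_uT+\alpha\wedge\one_ZT,
\end{equation}
where $Z^c$ is the complement of $Z$. We say that these currents \emph{exist}
if $u$ is locally integrable with respect to the coefficients of
$\one_{Z^c}T$, also near the points of $Z$. The currents $D_u^m1$ are the
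generalized Monge-Amp\`ere products of Andersson and Wulcan \cite{AW}. Since
$D_u\one_Z=0$, the $m$th iterate of the second operator sends $1$ to
$D_u^m1+\sum_{\ell<m}\alpha^{m-\ell}\wedge\one_ZD_u^\ell1$, which is the
current $[dd^cu]^m_\alpha$ of \cite{LRSW}.

We now recall the construction in \cite{LRSW}. Fix a smooth metric $e^{-\psi}$
on $\OO_{\PP(E)}(1)$, with first Chern form $\theta=dd^c\psi$. Given
$k_1,\ldots,k_t\geq1$ with sum $k$, let $\varpi\colon Y\to X$ be the fiber
product of $t$ copies of $\PP(E)$. Form a list $(\varphi_i,\psi_i,\theta_i)$,
$1\leq i\leq N=k+t(r-1)$, by writing down, for $j=1,\ldots,t$ in turn,
$k_j+r-1$ copies of the pullback of $(\varphi,\psi,\theta)$ from the $j$th
factor of $Y$. Set
\begin{gather}
\mu_0=1,\qquad \mu_i=[dd^c\varphi_i]_{\theta_i}\wedge\mu_{i-1},\qquad
\mu=\mu_N,\label{mu}\\
s_{k_t}(E,h,\theta)\wedge\cdots\wedge s_{k_1}(E,h,\theta)
:=(-1)^k\varpi_*\mu.\label{segre}
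\end{gather}
The case $t=1$ defines the Segre current $s_k(E,h,\theta)$. The Chern current
$c_k(E,h,\theta)$ is defined by inserting \eqref{segre} into \eqref{chern}.

\begin{thm}[{\cite[Theorem~1.1]{LRSW}}]\label{thmA}
Suppose that $h$ is Griffiths positive and has analytic singularities. Then
the currents \eqref{mu} exist. For every $k\geq1$, each of $c_k(E,h,\theta)$
and $s_k(E,h,\theta)$ is locally a difference of closed positive
$(k,k)$-currents, and hence closed and normal. Furthermore,
\begin{enumerate}
\item\label{classes} their de Rham classes are $c_k(E)$ and $s_k(E)$;
\item\label{agree} on any open set where $h$ is smooth, they equal $c_k(E,h)$
and $s_k(E,h)$;
\item\label{lelong} their Lelong numbers do not depend on $\theta$ at any
point of $X$.
\end{enumerate}
\end{thm}

In \cite{LRRS}, products of Segre forms are defined locally by the iterated
limit in \eqref{iterated} below, and Chern forms by \eqref{chern}. The second
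theorem thus says that the two constructions agree.

\begin{thm}[{\cite[Theorem~1.2]{LRSW}}]\label{thmB}
Suppose in addition that $\log\det h^*$ is locally bounded outside an analytic
set $V$, and that $k_1+\cdots+k_t\leq\codim V$. On any open set where smooth
Griffiths positive metrics $h_\ell$ increase to $h$,
\begin{equation}\label{iterated}
s_{k_t}(E,h,\theta)\wedge\cdots\wedge s_{k_1}(E,h,\theta)
=\lim_{\ell_t\to\infty}\cdots\lim_{\ell_1\to\infty}
s_{k_t}(E,h_{\ell_t})\wedge\cdots\wedge s_{k_1}(E,h_{\ell_1}).
\end{equation}
\end{thm}

The main difficulty in Theorem~\ref{thmA} is the existence of the mixed
products $D_{u_m}\cdots D_{u_1}1$. In \cite[Sections~2 and~3]{LRSW}, following
\cite{AW}, the singularities are first made divisorial by Hironaka's theorem.
The products are then expressed through Bedford-Taylor products on analytic
cycles. These are handled by an embedded resolution, the
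Chern-Levine-Nirenberg inequalities, and Demailly's convergence theorem for
unbounded functions. The construction has since been extended and studied
further, see, e.g., \cite{Bl,LSW,S}. Andersson and L\"ark\"ang \cite{AL} have
recast it in a calculus of quasi-cycles, which also rests on modifications and
on Bedford-Taylor products on them.

Our proof makes no modification and does not describe the structure of the
products in general. When the bounded terms $v$ are smooth, an average over
linear combinations of the components of $F$ reduces existence to the
Poincar\'e-Lelong formula. The general case is compared with this one by an
integration by parts. The error terms are products with one factor fewer, so
they are finite by induction. No convergence theorem for Bedford-Taylor
products is invoked before the proof of Theorem~\ref{thmB}.

To our knowledge this existence proof is new, but its ingredients have
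precedents. The average is a form of Crofton's formula, which was applied to
such products in \cite[Section~6]{ASWY}, and the currents it produces resemble
the generalized cycles of \cite{AESWY}. Gluing by a maximum before integrating
by parts is a standard device, see \cite{BT} and \cite[Section~III.3]{Dem}.
The result closest to our comparison step is that of Andersson, Witt
Nystr\"om, and Wulcan \cite{AWW} that, on a compact K\"ahler manifold,
finiteness of the non-pluripolar energy is preserved by bounded perturbations.
Here the setting is local, and the products are mixed and may charge polar
sets. Once existence is known, the remaining arguments are condensed versions
of those in \cite{LRSW} and \cite{LRRS}. We give them in full and assume no
result from either paper.

Section~\ref{prel} collects the standard facts that we need.
Section~\ref{products} contains the existence proof. Theorem~\ref{thmA} is
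deduced in Section~\ref{proofA} and Theorem~\ref{thmB} in
Section~\ref{proofB}. Section~\ref{remarks} comments on the scope of the
method.

\section{Preliminaries}\label{prel}

By a \emph{cycle} we mean a locally finite combination, with nonnegative real
coefficients, of irreducible analytic sets of a fixed dimension. Apart from
\eqref{smooth} and \eqref{chern}, the proof of Theorem~\ref{thmA} uses three
classical facts.

\begin{itemize}
\item \emph{The Skoda-El Mir theorem} \cite[III.2.3 and III.2.4]{Dem}. If $T$
is a closed positive current and $Z$ is an analytic set, then $\one_ZT$ and
$\one_{Z^c}T$ are closed.
\item \emph{The Poincar\'e-Lelong formula on a cycle}, see
\cite[III.4.5 and III.2.14]{Dem}. If a holomorphic function $f$ vanishes
identically on no component of a cycle $A$, then $\log|f|^2$ is locally
integrable on $A$, and $dd^c(\log|f|^2[A])=[B]$ for a cycle $B$.
\item \emph{The formula for Lelong numbers}
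\cite[Sections~III.4 and~III.5]{Dem}. Let $S$ be closed and positive of
bidimension $(p,p)$, and let $w=\log|z|^2$ in coordinates centered at $x$. Put
$S_0=S$ and $S_{j+1}=dd^c(wS_j)$ for $j<p$. At each step $w$ is locally
integrable with respect to $S_j$, and the Lelong number $\nu(S,x)$ is the mass
of $S_p$ at $x$.
\end{itemize}

In the last statement, the integrability of $w$ forces $\one_{\{x\}}S_j=0$ for
$j<p$. Hence
\begin{equation}\label{nu}
\nu(S,x)=\int\one_{\{x\}}D_w^pS.
\end{equation}
Both sides extend linearly to differences of closed positive currents.

The operator $D_u$ is local and linear, and it commutes with multiplication by
smooth closed $(q,q)$-forms. To approximate it, we write
\[
u^{(\lambda)}=\max(u,-\lambda),\qquad \lambda>0,
\]
and let $\rho_\delta$ be a standard radial mollifier supported in
$\{|z|\leq\delta\}$.

\begin{lma}\label{basic}
Let $u$ be psh with analytic singularities, let $T$ be closed and positive,
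and assume that $D_uT$ exists. Then, locally,
\begin{equation}\label{limit}
D_uT=\lim_{\lambda\to\infty}dd^c(u^{(\lambda)}T)
=\lim_{\lambda\to\infty}\lim_{\delta\to0}
dd^c(u^{(\lambda)}*\rho_\delta)\wedge T.
\end{equation}
In particular $D_uT$ is closed and positive. If $T'$ is closed and
$0\leq T'\leq T$, then $D_uT'$ exists and $D_uT'\leq D_uT$.
\end{lma}

\begin{proof}
We have $u^{(\lambda)}T=u^{(\lambda)}\one_{Z^c}T-\lambda\one_ZT$, and the last
term is closed. So the first equality follows by dominated convergence. The
second holds because the smooth psh functions $u^{(\lambda)}*\rho_\delta$
decrease to $u^{(\lambda)}$. Finally, the trace measures of $T'$ and $T-T'$
are at most that of $T$. Thus $D_uT'$ and $D_u(T-T')$ exist, and both are
positive.
\end{proof}

\section{Existence of generalized mixed Monge-Amp\`ere products}\label{products}

The current $D_uT$ need not exist for an arbitrary closed positive $T$.

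\begin{ex}
On $\CC^n$, the function $\log|z_1|^2$ is not integrable near the origin with
respect to $T=\sum_{j\geq1}2^{-j}[z_1=e^{-2^j}]$, although $T$ has no mass on
$\{z_1=0\}$.
\end{ex}

It does exist for the currents that arise by iteration.

\begin{prop}\label{exist}
If $u_1,\ldots,u_m$ are psh functions with analytic singularities on a complex
manifold, then $D_{u_m}\cdots D_{u_1}1$ exists.
\end{prop}

We first treat the case where the bounded terms are smooth.

\begin{lma}\label{model}
Proposition~\ref{exist} holds on an open set $\Omega\subset\CC^n$ if each
$u_j$ has the form $c\log|F|^2+g$ with $g$ smooth and psh.
\end{lma}

\begin{proof}
Consider currents $T=\pr_*(\gamma\wedge[A])$, where $A$ is a cycle in some
$\Omega\times\CC^d$, $\pr$ is the projection to $\Omega$, and $\gamma$ is a
smooth closed $(q,q)$-form on whose support $\pr$ is proper. The current $1$
is of this kind. So it is enough to show that, for $u=c\log|F|^2+g$, the
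current $D_uT$ exists and is a sum of two currents of this kind.

Discarding the components of $A$ on which $F$ vanishes identically does not
change $\one_{Z^c}T$. We may therefore assume that there are none, and then
$\one_{Z^c}T=T$. Let $F$ have $e$ components, and let $\sigma\geq0$ be a
smooth, compactly supported, unitarily invariant $(e,e)$-form on $\CC^e$ with
integral $1$. By invariance,
\[
\log|F|^2=\int_{a\in\CC^e}\log|a\cdot F|^2\,\sigma(a)+\text{constant}.
\]
The function $a\cdot F$ on $\Omega\times\CC^d\times\CC^e$ vanishes identically
on no component of $A\times\CC^e$. Thus $\log|a\cdot F|^2$ is locally
integrable on this cycle, and $dd^c(\log|a\cdot F|^2[A\times\CC^e])=[B]$ for a
cycle $B$. By Fubini's theorem, $\log|F|^2$ is locally integrable on $A$, and
\[
D_uT=\pr_*(c\,\sigma\wedge\gamma\wedge[B])+\pr_*(dd^cg\wedge\gamma\wedge[A]).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
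Assume that all products with at most $m$ factors exist, which is trivially
true for $m=0$. Let $T=D_{u_m}\cdots D_{u_1}1$ and let $Z$ be the polar set of
a further function $u_{m+1}$. We show that $D_{u_{m+1}}T$ exists near a given
point. Choose coordinates centered there so that, on
$\Omega=\{|z|<4\}\subset\CC^n$,
\[
u_j=c_j\log|F_j|^2+v_j,\qquad |v_j|\leq M,\qquad w:=\log|F_{m+1}|^2\leq0.
\]
We have to prove that $|w|\one_{Z^c}T$ has finite mass near $0$. We may assume
that $m\leq n$, since otherwise $T=0$.

\smallskip
\emph{Gluing.} For $j\leq m$ let $u_j'=c_j\log|F_j|^2+2M(|z|^2-1)$. Then
$u_j'\leq u_j$ where $|z|^2\leq1/2$, and $u_j'\geq u_j$ where $|z|^2\geq3/2$.
Replacing $u_j$ by $\max(u_j,u_j')$ does not change $T$ near $0$, so we may
assume that
\[
u_j'\leq u_j\leq u_j'+3M\ \text{ on }\Omega,\qquad
u_j=u_j'\ \text{ where }|z|^2\geq3/2.
\]
For $\lambda_j>0$ and $0<\delta_j<1/2$, consider the smooth psh functions
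\[
b_j=\max(u_j,-\lambda_j)*\rho_{\delta_j},\qquad
b_j'=\max(u_j',-\lambda_j)*\rho_{\delta_j}
\]
on $\{|z|<3\}$. Then $0\leq b_j-b_j'\leq3M$, and $b_j-b_j'$ has compact
support in $\{|z|<2\}$. Moreover,
\begin{equation}\label{telescope}
\bigwedge_{j=1}^mdd^cb_j=\bigwedge_{j=1}^mdd^cb_j'
+\sum_{j=1}^mdd^c(b_j-b_j')\wedge\alpha_j,\qquad
\alpha_j=\bigwedge_{i<j}dd^cb_i\wedge\bigwedge_{i>j}dd^cb_i'.
\end{equation}

\smallskip
\emph{Integration by parts.} Since $T$ may charge $Z$, we approximate $|w|$ by
functions that vanish on $Z$. Let
\[
\tau_\lambda=w^{(2\lambda)}-2w^{(\lambda)}
=\max\big(0,\min(|w|,\,2\lambda-|w|)\big).
\]
These functions are continuous and nonnegative, they increase to
$|w|\one_{Z^c}$ as $\lambda\to\infty$, and
$dd^c\tau_\lambda\leq dd^cw^{(2\lambda)}$.

Fix a test function $\chi\geq0$ on $\{|z|<3\}$ that equals $1$ on
$\{|z|\leq2\}$. Let $\omega=dd^c|z|^2$, and write
$L(S)=\int\chi\,S\wedge\omega^{n-m}$ for an $(m,m)$-current $S$. Since
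$\alpha_j\wedge\omega^{n-m}$ is a smooth closed positive $(n-1,n-1)$-form,
\begin{equation}\label{parts}
L\big(\tau_\lambda\,dd^c(b_j-b_j')\wedge\alpha_j\big)
=\int(b_j-b_j')\,dd^c\tau_\lambda\wedge\alpha_j\wedge\omega^{n-m}
\leq3M\,L\big(dd^c(w^{(2\lambda)}\alpha_j)\big).
\end{equation}

\smallskip
\emph{Passage to the limit.} Keep $\lambda$ fixed and let $\delta_1\to0$,
$\lambda_1\to\infty$, \ldots, $\delta_m\to0$, $\lambda_m\to\infty$, one at a
time and in this order. By the induction hypothesis and \eqref{limit}, the
forms $\bigwedge dd^cb_j$, $\bigwedge dd^cb_j'$, and $\alpha_j$ tend,
respectively, to
\[
T,\qquad T'=D_{u_m'}\cdots D_{u_1'}1,\qquad
S_j=D_{u_m'}\cdots D_{u_{j+1}'}D_{u_{j-1}}\cdots D_{u_1}1.
\]
Each step is a weak limit of positive currents, and so it commutes with
multiplication by the continuous functions $\tau_\lambda$ and
$w^{(2\lambda)}$. Therefore \eqref{telescope} and \eqref{parts} give
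\[
L(\tau_\lambda T)\leq L(\tau_\lambda T')
+3M\sum_{j=1}^mL\big(dd^c(w^{(2\lambda)}S_j)\big).
\]
The products $D_wS_j$ have only $m$ factors, so they exist. Letting
$\lambda\to\infty$, we obtain from monotone convergence and \eqref{limit} that
\[
L(|w|\one_{Z^c}T)\leq L(|w|\one_{Z^c}T')+3M\sum_{j=1}^mL(D_wS_j).
\]
The first term on the right is finite by Lemma~\ref{model}, applied to
$u_1',\ldots,u_m',w$. This completes the induction.
\end{proof}

\begin{cor}\label{words}
Starting from $1$, apply in any order finitely many operators $D_u$, with $u$
psh with analytic singularities, and $\one_W$, with $W$ analytic. The
resulting current exists and is closed and positive.
\end{cor}

\begin{proof}
By Lemma~\ref{basic}, the Skoda-El Mir theorem, and induction, the current at
each stage exists, is closed and positive, and is at most the product in
Proposition~\ref{exist} obtained by omitting the operators $\one_W$.
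\end{proof}

\section{The Segre and Chern currents, proof of Theorem~\ref{thmA}}\label{proofA}

Formula \eqref{chern} holds for smooth forms, for cohomology classes, and by
definition for the currents. It is therefore enough to prove the corresponding
assertions for the products \eqref{segre}.

\subsection{Existence and local decomposition}

Let $Z_i\subset Y$ be the polar set of $\varphi_i$. For
$I\subset\{1,\ldots,N\}$, let $T_I$ be obtained from $1$ by applying, for
$i=1,\ldots,N$ in turn, $\one_{Z_i}$ if $i\in I$ and $D_{\varphi_i}$ if
$i\notin I$. By Corollary~\ref{words}, $T_I$ exists locally and is closed and
positive. It is globally defined, because two local weights differ by a
pluriharmonic function $g$, and $dd^c(gS)=0$ for every closed positive $S$.
Expanding \eqref{mu}, we find that $\mu$ exists and that
\begin{equation}\label{expansion}
\mu=\sum_I\theta_I\wedge T_I,\qquad \theta_I=\bigwedge_{i\in I}\theta_i,
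\end{equation}
where the $T_I$ do not depend on $\theta$. Each $\mu_i$ has a similar
expansion.

Over a small ball $U\subset X$ we have
$\varpi^{-1}U\cong U\times(\PP^{r-1})^t$. After shrinking $U$, this manifold
has a K\"ahler form $\eta$ with $\eta+\theta_i\geq0$ for all $i$. Substituting
$\theta_i=(\eta+\theta_i)-\eta$ in \eqref{expansion} shows that $\varpi_*\mu$
is a difference of closed positive currents on $U$.

\subsection{The class and the smooth case, proof of statements
\eqref{classes} and \eqref{agree}}

The function $\varphi_i-\psi_i$ is globally defined, and
$\one_{Z_i^c}\mu_{i-1}$ is closed by the expansion of $\mu_{i-1}$ and the
Skoda-El Mir theorem. So \eqref{operators} can be written as
\[
\mu_i=\theta_i\wedge\mu_{i-1}
+dd^c\big((\varphi_i-\psi_i)\one_{Z_i^c}\mu_{i-1}\big).
\]
Iterating, we get
\begin{equation}\label{transgression}
\mu=\theta_1\wedge\cdots\wedge\theta_N+dd^cR,\qquad
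R=\sum_{i=1}^N(\varphi_i-\psi_i)\one_{Z_i^c}\mu_{i-1}
\wedge\theta_{i+1}\wedge\cdots\wedge\theta_N.
\end{equation}
Fubini's theorem on the fibers $(\PP^{r-1})^t$ gives
\begin{equation}\label{fubini}
(-1)^k\varpi_*(\theta_1\wedge\cdots\wedge\theta_N)
=\bigwedge_{j=1}^t(-1)^{k_j}\pi_*\theta^{k_j+r-1}.
\end{equation}
The form $\theta$ is cohomologous to the form induced by any smooth metric on
$E$. By \eqref{smooth}, the right hand side of \eqref{fubini} thus represents
$s_{k_t}(E)\cdots s_{k_1}(E)$. By \eqref{transgression}, so does
$(-1)^k\varpi_*\mu$. This proves \eqref{classes}.

Over an open set where $h$ is smooth, the $Z_i$ are empty and
$\mu=dd^c\varphi_1\wedge\cdots\wedge dd^c\varphi_N$. Then \eqref{fubini}, with
$dd^c\varphi$ in place of $\theta$, proves \eqref{agree}.

\subsection{Independence of the reference form, proof of statement
\eqref{lelong}}

We may assume that $p=n-k\geq0$. Let $w=\log|z|^2$ in coordinates centered at
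$x$. Then $w\circ\varpi$ has analytic singularities, with polar set
$\varpi^{-1}(x)$. By Corollary~\ref{words}, the currents
\[
Q_I=\one_{\varpi^{-1}(x)}D^p_{w\circ\varpi}T_I
\]
exist and are closed. They have compact support and do not depend on $\theta$.
Since $\varpi_*$ commutes with $dd^c$ and with multiplication by integrable
Borel functions pulled back from $X$, \eqref{nu} and \eqref{expansion} give
\[
\nu(\varpi_*\mu,x)=\sum_I\int_Y\theta_I\wedge Q_I.
\]
A different choice of $\theta$ changes each $\theta_I$ by an exact form. By
Stokes' theorem the integrals do not change. This finishes the proof of
Theorem~\ref{thmA}.\qed

\section{Limits of smooth Segre forms, proof of Theorem~\ref{thmB}}\label{proofB}

Here we need two more classical facts.

\begin{itemize}
\item \emph{The Bedford-Taylor convergence theorem} \cite{BT},
\cite[III.3.7]{Dem}. The currents $dd^cu_1\wedge\cdots\wedge dd^cu_m$ and
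$u_0\,dd^cu_1\wedge\cdots\wedge dd^cu_m$ are weakly continuous along
decreasing sequences of psh functions with locally bounded limits.
\item \emph{The support theorem} \cite[III.2.11 and III.2.14]{Dem}. Let $V$ be
an analytic set of dimension at most $p$. A closed current of order zero and
bidimension $(p,p)$ with support in $V$ has the form $\sum m_a[V_a]$, where the
$V_a$ are the $p$-dimensional irreducible components of $V$ and the $m_a$ are
constants.
\end{itemize}

The test forms $\beta$ constructed below are the bump forms of
\cite[Section~4]{LRRS}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
We may assume that the $h_\ell$ are defined on $X$. Let $S=\varpi_*\mu$, and
for $\boldsymbol\ell=(\ell_1,\ldots,\ell_t)$ let
\[
S_{\boldsymbol\ell}=(-1)^k
s_{k_t}(E,h_{\ell_t})\wedge\cdots\wedge s_{k_1}(E,h_{\ell_1}).
\]
We show that $S_{\boldsymbol\ell}\to S$ as $\min_j\ell_j\to\infty$. This
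implies \eqref{iterated} by induction on $t$. Indeed, the inner limits exist by
the induction hypothesis, and the iterated limit then equals the joint limit.
It is enough to consider a sequence of multi-indices whose entries all increase
to $\infty$, and to find a subsequence along which $S_{\boldsymbol\ell}\to S$.

Define $\mu_{\boldsymbol\ell}$ and $R_{\boldsymbol\ell}$ by \eqref{mu} and
\eqref{transgression}, using the metric $h_{\ell_j}$ on the $j$th factor of
$Y$. By Fubini's theorem $S_{\boldsymbol\ell}=\varpi_*\mu_{\boldsymbol\ell}$.
Hence $S_{\boldsymbol\ell}$ is closed and positive, and
\[
S_{\boldsymbol\ell}-S=dd^c\varpi_*(R_{\boldsymbol\ell}-R).
\]
In a local frame the eigenvalues of $h^*$ are locally bounded above, since
$\log\|\xi\|^2_{h^*}$ is psh. Outside $V$ their product is locally bounded
away from $0$, and so each of them is. Thus the $\varphi_i$ are locally bounded
outside $\varpi^{-1}V$. The approximating weights decrease to them, so
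$R_{\boldsymbol\ell}\to R$ there by the Bedford-Taylor theorem. It follows that
\begin{equation}\label{test}
\int(S_{\boldsymbol\ell}-S)\wedge\beta\to0
\quad\text{for every test form $\beta$ with $dd^c\beta=0$ near $V$.}
\end{equation}

Let $p=n-k$, so that $\dim V\leq p$, and let $x\in V$. In generic coordinates
centered at $x$, the point $x$ is isolated in $V\cap\{z'=0\}$ for every
splitting $z=(z',z'')$ into $p$ and $n-p$ of the coordinates. For each
splitting choose cutoff functions $\chi''(z'')\geq0$ and then
$\chi'(z')\geq0$, equal to $1$ near $0$, with supports so small that
$\chi'\,d\chi''$ vanishes near $V$. Let $\beta$ be the sum over all splittings
of the forms $\chi'\chi''(dd^c|z'|^2)^p$. It is strongly positive, it equals
$(dd^c|z|^2)^p$ near $x$, and its support can be made arbitrarily small. It is
closed near $V$, since $d\chi'\wedge(dd^c|z'|^2)^p=0$. So \eqref{test} applies
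to $\beta$, and the masses of the $S_{\boldsymbol\ell}$ are bounded near $x$.

Outside $V$ we have $S_{\boldsymbol\ell}\to S$ by \eqref{test}. Hence a
subsequence converges on $X$ to a closed positive current $S'$, and
$S'-S=\sum m_a[V_a]$ by the support theorem. Given $a$, choose $x\in V_a$ and
$\beta$ as above, with support meeting no other component of $V$. Then
\eqref{test} gives $m_a\int_{V_a}\beta=0$, and the integral is positive. Thus
$m_a=0$ for all $a$, and $S'=S$.
\end{proof}

\section{Remarks}\label{remarks}

\begin{remark}
The products in \cite[Proposition~3.2]{LRSW} allow multiplication by the
characteristic function of a constructible set $U$ at each step. They are not
needed above, but the proof of Corollary~\ref{words} covers them. Indeed, if
$T$ is closed and positive, then $\one_UT$ is closed by the Skoda-El Mir
theorem, and $0\leq\one_UT\leq T$.
\end{remark}

\begin{remark}
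The proof of Proposition~\ref{exist} gives a mass bound, but no description of
the products. The approach through modifications does give one, and it is used
in \cite{AL} to obtain results beyond Theorems~\ref{thmA} and~\ref{thmB}, such
as the integrality of the Lelong numbers for metrics with integral
singularities. We do not reprove those results.
\end{remark}

\end{document}
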